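\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\p}{\partial}
\newcommand{\Jt}{J^{\mathrm{top}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}

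\begin{document}

\title[Liaison classes of arrangements]
{Liaison classes, subspace arrangements and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every even liaison class of locally Cohen--Macaulay subschemes of codimension two in $\PP^n$ contains a reduced union of linear spaces.
We relate such unions to logarithmic $1$-forms along hyperplane arrangements.
It follows that the top-dimensional part and the radical of the Jacobian ideal of a hyperplane arrangement can be placed, simultaneously, in any two such classes.
The case $n=3$ answers a question of Migliore, Nagel and Schenck.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The even liaison classes of space curves have been known since the work of Rao~\cite{Ra79}: they correspond to graded modules of finite length, up to shift. In $\PP^n$, the classes of locally Cohen--Macaulay schemes of codimension two correspond to stable classes of vector bundles~\cite{Ra81}. The book \cite{Mi98} gives an account of the theory. This paper shows that all of these classes occur in the singular loci of hyperplane arrangements.

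Let $J$ be the Jacobian ideal of a hyperplane arrangement $\A$ in $\PP^n$. Migliore, Nagel and Schenck~\cite{MNS} study two unmixed ideals attached to $J$: the intersection $\Jt$ of its primary components of height two, and the radical $\sqrt J$. They show that both are Cohen--Macaulay under a combinatorial hypothesis. In the other direction, starting from an example of Musta\c{t}\u{a} and Schenck~\cite{MS01}, they realize for $n=3$ each Rao module that is concentrated in one degree, and some further examples. They ask which even liaison classes of curves arise from $\Jt$ or from $\sqrt J$, and whether all of them do \cite[\S7]{MNS}. The question is raised again in \cite{MN23}.

We show in Theorem~\ref{th:main} that all classes arise, and that the classes of $\Jt$ and $\sqrt J$ can be prescribed independently. The same holds in $\PP^n$ for every $n\geq3$, for all classes of locally Cohen--Macaulay schemes. (In $\PP^3$, this condition holds for every unmixed curve.)

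Since $\sqrt J$ defines a union of linear spaces, we must in particular find such a union in each class. Unions of linear spaces in special classes were constructed in connection with Zeuthen's problem: see \cite{BM89} and the survey \cite[\S3]{MN21}. Schemes with arbitrary cohomology were constructed by Evans and Griffith~\cite{EG79} and by Migliore, Nagel and Peterson~\cite{MNP00}, without the requirement that the components be linear. In \S\ref{sec:sub} we obtain unions of linear spaces with arbitrary cohomology, in any codimension at least two (Theorem~\ref{th:sub} and its corollaries). We first build one in a space of much larger dimension. We then project it, and use the conductor of a projected complete intersection to preserve the cohomology.

In \S\ref{sec:log}, we pass to the module $\Omega^1(\A)$ of logarithmic $1$-forms. Its first syzygy determines the class of $\Jt$ (Proposition~\ref{prp:link}), and can be made to agree with that of any subspace arrangement of codimension two (Proposition~\ref{prp:realize}). Hence the modules $\Ext^i(\Omega^1(\A),S)$ for $i\geq2$, where $S$ is the polynomial ring, can be arbitrary modules of finite length in the range allowed by reflexivity (Corollary~\ref{cor:Ext}).

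Finally, in \S\ref{sec:jac} we add hyperplanes which move $\sqrt J$ to a given class and leave the class of $\Jt$ unchanged. This step also gives two arrangements of $32$ planes with the same intersection lattice, such that $\sqrt J$ is Cohen--Macaulay for exactly one of them (Example~\ref{ex:lattice}).

\section{Syzygies}

\subsection{Stable equivalence}

Let $k$ be an algebraically closed field of any characteristic, and $n\geq3$. Let $S=k[x_0,\dots,x_n]$ be the coordinate ring of $V=k^{n+1}$, with homogeneous maximal ideal $\mm$. Modules are graded and finitely generated, and complexes are bounded.

Let $X$ be a complex of $S$-modules with free resolution $P_\bullet$, where $P_i$ lies in cohomological degree $-i$. We put
\[
\Syz_cX=\coker(P_{c+1}\to P_c).
\]
Any free resolution is the direct sum of the minimal one and a split exact complex, so $\Syz_cX$ is well defined up to free summands. We write $\pd X\leq c$ if one can take $P_i=0$ for $i>c$. Equivalently, $\Ext^i_S(X,S)=0$ for $i>c$.

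\begin{dfn}
We write $X\sim_cX'$ if $\Syz_cX$ and $\Syz_cX'$ become isomorphic after adding free summands and shifting the grading.
\end{dfn}

For ideals, $I\sim_1I'$ means the same as $S/I\sim_2S/I'$. For a module $M$, we have
\begin{equation}\label{eq:loc}
H^i_\mm(M)\cong H^{i+c}_\mm(\Syz_cM)\qquad\text{for }i\leq n-c.
\end{equation}
Up to a common shift, these modules are therefore invariants of $\sim_c$.

\begin{lem}\label{lem:cone}
If a morphism $X\to X'$ in the derived category has a cone of projective dimension at most $c$, then $X\sim_cX'$. In particular, for an exact sequence of modules $0\to M'\to M\to M''\to0$ and $c\geq1$:
\begin{enumerate}
\item if $\pd M''\leq c$, then $M'\sim_cM$;
\item if $M'$ is free, then $M\sim_cM''$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_\bullet$ resolve $X$ and let $Q_\bullet$ resolve the cone, with $Q_i=0$ for $i>c$. Then $X'$ has a resolution with terms $P_i\oplus Q_i$ that contains $P_\bullet$ as a subcomplex. It gives $\Syz_cX'=\Syz_cX\oplus Q_c$.
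\end{proof}

\begin{lem}\label{lem:finite}
Let $2\leq c\leq n-1$ and $d=n+1-c$. Let $M$ be a module such that $H^0_\mm(M)=0$ and $H^i_\mm(M)$ has finite length for $i<d$. Then $M\sim_cK$ for a complex $K=(K^1\to\dots\to K^{d-1})$ of modules of finite length.
\end{lem}

\begin{proof}
Write $D=R\Hom_S(-,S)$. By local duality, $\Ext^j_S(M,S)$ has finite length for $j>c$ and vanishes for $j>n$. So the truncation $\tau^{>c}DM$ is represented by a complex $E=(E^{c+1}\to\dots\to E^n)$ with cohomology of finite length. For $b\gg0$, the elements of internal degree $>b$ form an acyclic subcomplex. Dividing by it, we may assume that each $E^j$ has finite length.

Then $DE$ is represented by the complex $K$ with $K^i=\Ext^{n+1}_S(E^{n+1-i},S)$. The dual of $DM\to E$ is a morphism $K\to M$. Its cone $D\tau^{\leq c}DM$ has projective dimension at most $c$, so Lemma~\ref{lem:cone} applies.
\end{proof}

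\subsection{Liaison}

Unmixed ideals $I,I'$ of height two are \emph{directly linked} if $I'=(f,g):I$ for a homogeneous regular sequence $f,g\in I$. This relation is symmetric, and it preserves the property of defining a locally Cohen--Macaulay subscheme of $\PP^n$. By a \emph{class} we mean an equivalence class of ideals with this property, under chains of an even number of direct links. The ideals directly linked to members of a class $\LL$ lie in a single class $\LL^*$, and $\LL^{**}=\LL$.

\begin{thm}[{\cite{Ra81}; see \cite[Ch.~6]{Mi98}}]\label{th:Rao}
Two unmixed ideals $I,I'$ of height two that define locally Cohen--Macaulay subschemes of $\PP^n$ lie in the same class if and only if $I\sim_1I'$.
\end{thm}

An unmixed ideal $I$ of height two defines a locally Cohen--Macaulay scheme exactly when $\Syz_1I$ is locally free away from $\mm$. So if $I\in\LL$, then every unmixed ideal $I'\sim_1I$ of height two also lies in $\LL$.

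\section{Subspace arrangements}\label{sec:sub}

A \emph{subspace arrangement of dimension $d$} is a reduced finite union $Z$ of $d$-dimensional linear subspaces of a vector space. We denote its ideal by $I_Z$ and its coordinate ring by $k[Z]$. We call $Z$ Cohen--Macaulay if $k[Z]$ is.

\subsection{Products of linear forms}

The first lemma uses cancellation over the vertices of a cube, as in the construction of switching components in discrete tomography (cf.~\cite{Lo49}).

\begin{lem}\label{lem:const}
Let $L_1,\dots,L_s$ be the components of a subspace arrangement, where $s\geq2$, and let $\kappa_1,\dots,\kappa_s\in k$. There are products $p,p'$ of equally many linear forms such that, for each $j$, we have $p'|_{L_j}\neq0$ and $p|_{L_j}=\kappa_jp'|_{L_j}$.
\end{lem}

\begin{proof}
By taking products, we may assume that $\kappa_j=1$ for $j\geq2$. Choose general linear forms $\alpha_j\in I_{L_j}$. For $T\subseteq\{2,\dots,s\}$, put
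\[
\lambda_T(t)=\alpha_1+t\sum_{j\in T}\alpha_j,
\qquad
\gamma(t)=\prod_T\lambda_T(t)^{(-1)^{|T|}}.
\]
Let $t$ be a nonzero element of $\{1,\kappa_1\}$. By genericity, no $\lambda_T(t)$ vanishes on any $L_j$, except that $\lambda_\emptyset=\alpha_1$ vanishes on $L_1$. On $L_j$ with $j\geq2$, the factors indexed by $T\not\ni j$ and $T\cup\{j\}$ cancel, so $\gamma(t)=1$ there.

If $\kappa_1=0$, take $p/p'=\gamma(1)$. Otherwise take $p/p'=\gamma(1)/\gamma(\kappa_1)$, with the factor $\alpha_1$ cancelled. Its value on $L_1$ is $\prod_{T\neq\emptyset}\kappa_1^{-(-1)^{|T|}}=\kappa_1$.
\end{proof}

\begin{lem}\label{lem:cut}
Let $X$ be a Cohen--Macaulay subspace arrangement of dimension $d'$. Let $Z$ be a subspace arrangement of dimension $d<d'$ with no component contained in $X$. There is a product of linear forms $G\in I_Z$, which is a non-zero divisor on $k[X]$, such that $I_X+(G)$ is the ideal of a Cohen--Macaulay subspace arrangement of dimension $d'-1$.
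\end{lem}

\begin{proof}
Let $X_i$ and $L_j$ denote the components of $X$ and $Z$. A linear subspace of $X$ of dimension at least $d$ is contained in no $L_j$. So we can successively choose linear forms $\ell_j\in I_{L_j}$ that vanish on none of the following: the spaces $X_i$, the intersections $X_i\cap X_{i'}$ of dimension $d'-1$, and the spaces $X_i\cap\ker\ell_{j'}$ with $j'<j$. The spaces $X_i\cap\ker\ell_j$ are then pairwise distinct.

For $G=\prod_j\ell_j$, the ring $k[X]/(G)$ is Cohen--Macaulay, and its degree equals the number of its components. It is therefore reduced.
\end{proof}

The hypothesis on $Z$ passes to the smaller arrangement. So the lemma can be applied repeatedly, until $X$ has been cut down to dimension $d$.

\subsection{Prescribed cohomology}

For the rest of this section, fix $2\leq c\leq n-1$ and put $d=n+1-c$.

\begin{thm}\label{th:sub}
Let $K=(K^1\to\dots\to K^{d-1})$ be a complex of $S$-modules of finite length. There is a subspace arrangement $Z\subset V$ of codimension $c$ with $S/I_Z\sim_cK$.
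\end{thm}

For $c=2$, we apply Lemma~\ref{lem:finite} to $S/I$, where $I$ is any member of a given class. Theorem~\ref{th:Rao} then gives:

\begin{cor}\label{cor:class}
Every class contains the ideal of a reduced union of linear spaces of codimension two.
\end{cor}

\begin{cor}\label{cor:EG}
Let $M_1,\dots,M_{n-c}$ be modules of finite length. There are a subspace arrangement $Z\subset V$ of codimension $c$ and an integer $t$ such that $H^i_\mm(S/I_Z)\cong M_i(t)$ for $1\leq i\leq n-c$.
\end{cor}

\begin{proof}
Take $K^i=M_i$, with zero differentials. Then $\Syz_cK=\bigoplus_i\Syz_{c+i}M_i$. In cohomological degrees $\leq n$, the only local cohomology of $\Syz_{c+i}M_i$ is $M_i$, in degree $c+i$. Now use \eqref{eq:loc}.
\end{proof}

We prove Theorem~\ref{th:sub} in two steps. The first realizes $K$ after adjoining variables.

\begin{prp}\label{prp:large}
For $K$ as in Theorem~\ref{th:sub}, there are a vector space $\tilde V$, with coordinate ring $\tilde S=k[u_0,\dots,u_n,v_1,\dots,v_q]$, and a subspace arrangement $W\subset\tilde V$ of dimension $d$, with the following property. Let $\lambda_0,\dots,\lambda_n$ be linear forms in $v_1,\dots,v_q$, and let $S$ act on $k[W]$ by $x_i\mapsto u_i+\lambda_i$. If $k[W]$ is finite over $S$, then $k[W]\sim_cK$.
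\end{prp}

\begin{proof}
Choose $\nu\geq2$ with $\mm^\nu K=0$, and distinct scalars $a_1,a_2,\ldots\in k$. Put
\[
R=k[u_0,\dots,u_n,y_1,\dots,y_{d-2}]\Big/\Big(\prod_{j=1}^\nu(u_i-a_ju_0)\ :\ 1\leq i\leq n\Big).
\]
This is a reduced complete intersection of dimension $d-1$. Its components are linear spaces, and on each of them every $u_i$ is a multiple of $u_0$.

Grade $R$ by $\ZZ^{d-1}=\bigoplus_{j=0}^{d-2}\ZZ\epsilon_j$, with $\deg u_i=\epsilon_0$ and $\deg y_j=\epsilon_j$. For $\delta\in\ZZ^{d-1}$, let $\mu^\delta$ be the Laurent monomial in $u_0,y_1,\dots,y_{d-2}$ of degree $\delta$. Then:
\begin{equation}\label{eq:mono}
\text{on each component, an element of $R_\delta$ is a scalar multiple of $\mu^\delta$.}
\end{equation}
We regard $K$ as a complex of multigraded $R$-modules, on which $u_i$ acts as $x_i$ and $y_j$ acts as zero.

We now enlarge $K$ to a complex $C$, with $C^j=K^j\oplus T^j$, which is exact in positive degrees. Put $T^j=0$ for $j\geq d-1$. For $j=d-2,\dots,1$ in turn, let $T^j$ be a multigraded free $R$-module of finite rank that maps onto $\ker(C^{j+1}\to C^{j+2})$. Let $b_1,\dots,b_r$ be multihomogeneous generators of $\ker(C^1\to C^2)$, of degrees $\delta_1,\dots,\delta_r$. We take $r\geq1$, allowing a zero generator. Put
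\[
R'=R[z,z']\Big/\Big(\prod_{g=1}^r(z'-a_gz)\Big),
\qquad
R_g=R'/(z'-a_gz)\cong R[z].
\]
Then $R'=k[Z_0]$ for a subspace arrangement $Z_0$ of dimension $d$, and $R=R'/(z,z')$. Let $C^0=T^0=\bigoplus_gR_ge_g$, with differential $e_g\mapsto b_g$.

We have obtained a complex $C$ of $R'$-modules that contains $K$, with quotient $(T^0\to T^1\to\cdots)$. It is quasi-isomorphic to $N=\ker(C^0\to C^1)$. The module $N$ is generated by the elements $ze_g$, together with finitely many multihomogeneous syzygies $\sum_gh_ge_g$ of the $b_g$, where $h_g\in R$.

Next, we identify $N$ with an ideal generated by products of linear forms. In the total ring of fractions of $R'$, let $\mathbf 1_g$ be the idempotent of the components on which $z'=a_gz$. The map $e_g\mapsto\mu^{\delta_g}\mathbf 1_g$ embeds $T^0$ in this ring. It sends $ze_g$ to $z\mu^{\delta_g}\mathbf 1_g$. By \eqref{eq:mono}, it sends a syzygy of degree $\delta$ to the product of $\mu^\delta$ and a function that is constant on each component.

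By Lemma~\ref{lem:const}, each generator of $N$ is therefore a quotient of two products of linear forms, and its denominator is a non-zero divisor. Clearing denominators, we find that $N$ is isomorphic, up to shift, to an ideal
\[
\nn=(m_1,\dots,m_s)\subset R',\qquad m_i=\prod_j\ell_{ij},
\]
where each $m_i$ is a nonempty product of linear forms. Since $ze_g\in N$ for all $g$, the ideal $\nn$ vanishes on no component of $Z_0$.

Adjoin a variable $w_{ij}$ for each factor $\ell_{ij}$. Let $\tilde S=k[u,y,z,z',w]$, so that the variables $v$ of the statement are $y,z,z',w$. We place $Z_0$ in the subspace $w=0$. The forms $\ell_{ij}+w_{ij}$ are linearly independent. Hence the $s$ polynomials $\prod_j(\ell_{ij}+w_{ij})$ define a reduced complete intersection $X$, which is a subspace arrangement of dimension greater than $d$. We have $I_XR'=\nn$, so no component of $Z_0$ lies in $X$.

By Lemma~\ref{lem:cut}, we can cut $X$ by elements of $I_{Z_0}$ down to a Cohen--Macaulay subspace arrangement $Y$ of dimension $d$. Then $I_YR'=\nn$ as well. For $W=Z_0\cup Y$, we get an exact sequence
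\begin{equation}\label{eq:W}
0\to\nn\to k[W]\to k[Y]\to0.
\end{equation}

Finally, let $S$ act as in the statement. On $K$, this is the original action. All the modules above are finite over $k[W]$, hence over $S$. The modules $k[Y]$ and $T^0$ are Cohen--Macaulay of dimension $d$, so they have projective dimension $c$ over $S$. For $j\geq1$, we have $\pd T^j\leq c+1\leq c+j$. Thus $\pd(C/K)\leq c$. Lemma~\ref{lem:cone} and \eqref{eq:W} give $K\sim_cN\sim_ck[W]$.
\end{proof}

\subsection{Projections}

The second step returns to $V$. It uses the known fact that the conductor of a finite birational map from a Cohen--Macaulay scheme onto a hypersurface defines a Cohen--Macaulay scheme of codimension two (cf.~\cite{MP89}). We include the argument.

\begin{prp}\label{prp:project}
Let $\pi\colon\tilde V\to V$ be a linear surjection, and $W\subset\tilde V$ a subspace arrangement of dimension $d$. Assume that $\pi$ maps the components of $W$ injectively to pairwise distinct subspaces. Then there is a subspace arrangement $Z\subset V$ of dimension $d$ with $S/I_Z\sim_ck[W]$.
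\end{prp}

\begin{proof}
Regard $S$ as a subring of $\tilde S=k[\tilde V]$, and let $q=\dim\ker\pi$. For each component $L$ of $W$ and each $0\leq a\leq q$, choose a general linear form $\ell_{a,L}\in I_L$. Since $L\cap\ker\pi=0$, these restrict to general linear forms on $\ker\pi$.

Let $\phi$ range over the maps from $\{0,\dots,q\}$ to the set of components of $W$. Any $q$ of the forms $\ell_{a,\phi(a)}$ restrict to a basis of $(\ker\pi)^*$. So there are nonzero scalars $t_{\phi,a}$ with
\[
\alpha_\phi:=\sum_{a=0}^qt_{\phi,a}\,\ell_{a,\phi(a)}\in S_1.
\]
We may add to each $\ell_{a,L}$ an element of the $c$-dimensional space $U_L=(I_{\pi L})_1\subset S_1$, without changing the scalars $t_{\phi,a}$. We claim that, for general such additions:
\begin{enumerate}
\item[(i)] $\alpha_\phi$ vanishes on $\pi L$ only if $\phi$ is the constant map with value $L$;
\item[(ii)] any set of at most three of the forms $\alpha_\phi$ is linearly independent.
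\end{enumerate}
These are finitely many open conditions, so we may check them one at a time. If $\phi(a)=L'\neq L$, then varying $\ell_{a,L'}$ moves $\alpha_\phi$ through a coset of $U_{L'}$, and $U_{L'}\not\subseteq U_L$. This proves (i).

For (ii), consider at most three distinct maps. One of them, say $\phi$, has at some index $a$ a value $L$ that the others do not have at $a$. By induction, we may assume that the other forms are independent and satisfy (i). Varying $\ell_{a,L}$ fixes them, and moves $\alpha_\phi$ through a coset of $U_L$. As $c\geq2$, this coset can lie in their span only if there are two of them and they span $U_L$. That is excluded by (i).

Now put
\[
B=\tilde S\Big/\Big(\prod_L\ell_{a,L}\ :\ 0\leq a\leq q\Big),
\qquad F=\prod_\phi\alpha_\phi .
\]
The components of $B$ are the spaces $\bigcap_a\ker\ell_{a,\phi(a)}$. The map $\pi$ carries them isomorphically onto the distinct hyperplanes $\ker\alpha_\phi\subset V$. So $B$ is a complete intersection of dimension $n$, and it is reduced because its degree equals the number of its components. It surjects onto $k[W]$, and
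\[
S/(F)\subseteq B\subseteq\prod_\phi S/(\alpha_\phi).
\]

Let $\mathfrak c\subseteq S$ be the preimage of the conductor of $B$ in $S/(F)$. The conductor is isomorphic to $\Hom_{S/(F)}(B,S/(F))$. Up to shift, this is the canonical module of $B$ \cite[Thm.~3.3.7, Prop.~3.6.12]{BH}, and $B$ is Gorenstein. Hence
\begin{equation}\label{eq:cond}
\mathfrak c/(F)\cong B(-t)
\end{equation}
for some $t$. Since $\pd B=1$, we get $\pd\mathfrak c\leq1$. So the associated primes of $S/\mathfrak c$ have height at most two.

The ideal $\mathfrak c$ contains each $F/\alpha_\phi$. By (ii), a prime of height at most two that contains all these elements has the form $(\alpha_\phi,\alpha_{\phi'})$, and they generate it locally at that prime. Therefore $\mathfrak c=I_\Delta$, where $\Delta$ is either empty or a Cohen--Macaulay subspace arrangement of codimension two. Each component of $\Delta$ lies on two of the hyperplanes $\ker\alpha_\phi$. By (i), no component of $\pi W$ lies in $\Delta$.

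From \eqref{eq:cond}, we obtain a surjection $\psi\colon I_\Delta\to k[W](-t)$. If $G\in I_{\pi W}$ is a non-zero divisor on $k[\Delta]$, then $\psi$ vanishes on $I_\Delta\cap(G)=GI_\Delta$. So $\psi$ extends to $I_\Delta+(G)$, with $\psi(G)=0$. Applying Lemma~\ref{lem:cut} $c-2$ times, we obtain a surjection
\[
\psi\colon I_Y\to k[W](-t).
\]
Here $Y\subseteq\Delta$ is a Cohen--Macaulay subspace arrangement of dimension $d$, or $Y=\Delta=\emptyset$. For the ideal $I=\ker\psi$, there is an exact sequence
\[
0\to k[W](-t)\to S/I\to k[Y]\to0.
\]
It shows that each associated prime of $S/I$ is the ideal of a component of $\pi W$ or of $Y$. These components are pairwise distinct, so $S/I$ has length one at each of them. Thus $I=I_Z$ for $Z=\pi W\cup Y$. Since $\pd k[Y]\leq c$, Lemma~\ref{lem:cone} gives $S/I_Z\sim_ck[W]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
Take $W$ from Proposition~\ref{prp:large}, and let $\pi=(u_i+\lambda_i)_i\colon\tilde V\to V$. As the $\lambda_i$ vary, $\ker\pi$ runs through a dense open subset of the Grassmannian of $q$-dimensional subspaces of $\tilde V$. So for general $\lambda_i$, the map $\pi$ has maximal rank on $L+L'$, for all components $L,L'$ of $W$. It then satisfies the hypothesis of Proposition~\ref{prp:project}, and $k[W]$ is finite over $S$. The two propositions give $S/I_Z\sim_ck[W]\sim_cK$.
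\end{proof}

\section{Log forms}\label{sec:log}

\subsection{Forms and the Jacobian ideal}

Let $\A$ be a central hyperplane arrangement in $V$, with defining polynomial $f=f_\A=\prod_{H\in\A}\alpha_H$. Its Jacobian ideal is
\[
J=J(\A)=(f,\p_0f,\dots,\p_nf).
\]
The generator $f$ is redundant in characteristic zero. By a \emph{flat} of $\A$ we will always mean an intersection of two distinct hyperplanes of $\A$. Thus $\sqrt J$ is the ideal of the union of the flats.

The module $\Omega^1(\A)$ consists of the forms $\xi/f$, where $\xi$ is a polynomial $1$-form that is a multiple of $d\alpha_H$ modulo $\alpha_H$, for each $H\in\A$. An equivalent condition is $\xi\wedge df\equiv0\bmod f$. The module $\Omega^1(\A)$ is reflexive \cite[(1.7)]{Sa80}, and $\A$ is called \emph{free} if it is a free module. We will use two direct consequences of the definition.
\begin{enumerate}
\item[(a)] The coefficients of $\xi$ vanish on every flat, since there $\xi$ is a multiple of each of two independent covectors.
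\item[(b)] If $\beta,\alpha_1,\dots,\alpha_m$ define distinct hyperplanes of $\A$ through one flat, then
\[
\frac{\beta\,d\alpha_1-\alpha_1\,d\beta}{\beta\alpha_1\cdots\alpha_m}\in\Omega^1(\A).
\]
\end{enumerate}

The next statement is a form of the duality between the Jacobian ideal and logarithmic residues; compare \cite{GS14}.

\begin{prp}\label{prp:link}
If $|\A|\geq2$, then $\Jt$ is directly linked to an ideal $I'$ with $I'\sim_1\Omega^1(\A)$.
\end{prp}

\begin{proof}
Choose coordinates with $\p_0\alpha_H\neq0$ for all $H$. Then $f,\p_0f$ is a regular sequence. As it generates an unmixed ideal, we have
\[
I':=(f,\p_0f):\Jt=(f,\p_0f):J.
\]
Since $\p_0f$ is a non-zero divisor modulo $f$, the form $\sum_ia_i\,dx_i/f$ is logarithmic if and only if $a_0\p_if\equiv a_i\p_0f\bmod f$ for all $i$. So taking the coefficient $a_0$ maps $\Omega^1(\A)$ onto $I'$, with kernel $\bigoplus_{i\geq1}S\,dx_i$. The ideal $I'$ is proper by (a), and Lemma~\ref{lem:cone} applies.
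\end{proof}

\subsection{Forms with prescribed syzygies}

The next two lemmas hold in a vector space of any dimension. For $Z=\emptyset$, the first is the inductive step in the freeness of supersolvable arrangements \cite[Thm.~4.58]{OT}. The second is the usual supersolvable completion.

\begin{lem}\label{lem:contract}
Let $P\in V$ be a nonzero vector. Write $\A=\B\sqcup\C$, where $\B$ consists of the hyperplanes containing $P$. Let $Z$ be the union of those flats of $\C$ that lie on no hyperplane of $\B$. Assume that $\B$ is free, and that each component of $Z$ lies on exactly two hyperplanes. Then, up to shift, $\Omega^1(\A)$ surjects onto $I_Z$ with free kernel. In particular, if $Z=\emptyset$, then $\A$ is free.
\end{lem}

\begin{proof}
Take $P=(1,0,\dots,0)$. For $\omega=\sum_ia_i\,dx_i/f\in\Omega^1(\A)$, the coefficient $a_0$ is divisible by $f_\B$. Put $\rho(\omega)=a_0/f_\B$. By (a), the image $I$ of $\rho$ is contained in $I_Z$. A form with $a_0=0$ has no pole along $\C$. Hence $\ker\rho\oplus S\,dx_0=\Omega^1(\B)$, and $\ker\rho$ is free.

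The ideal $I$ contains $f_\C=\rho(dx_0)$. It also contains $f_\C/\alpha_H$ for each $H\in\C$, as one sees from the form $d\alpha_H/\alpha_H$. So among the primes of height at most two, only the ideals $I_L$ of flats $L$ of $\C$ can contain $I$. If $L\subseteq Z$, then the elements $f_\C/\alpha_H$ generate $I_L$ locally at $I_L$. Otherwise, $L$ lies on a hyperplane $\ker\beta\in\B$. Let $\alpha_1,\dots,\alpha_m$ define the hyperplanes of $\C$ through $L$. Then (b) shows that $I$ contains $f_\C/(\alpha_1\cdots\alpha_m)$, which is not in $I_L$. So $I$ and $I_Z$ agree at all primes of height at most two.

At a prime $\pp$ of height at least three, $\ker\rho$ has depth at least $3$ and $\Omega^1(\A)$ has depth at least $2$. Hence $\depth I_\pp\geq2$, and $\pp$ is not associated to $S/I$. The submodule $I_Z/I\subseteq S/I$ thus has no associated primes, so it is zero.
\end{proof}

\begin{lem}\label{lem:complete}
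Let $\B_0$ and $\E$ be disjoint finite sets of hyperplanes in a vector space $U$. There is a free arrangement $\B\supseteq\B_0$ that is disjoint from $\E$.
\end{lem}

\begin{proof}
We use induction on $\dim U$, the case $\dim U\leq1$ being trivial. Choose a nonzero vector $P$ on no hyperplane of $\B_0\cup\E$. The hyperplanes $L+kP$, for $L$ a flat of $\B_0$, form an arrangement in $U/kP$. By induction, it is contained in a free one. Let $\B'$ be the pull-back of the latter to $U$, which is again free. Then $\B=\B_0\cup\B'$ is disjoint from $\E$, and it is free by Lemma~\ref{lem:contract}.
\end{proof}

\begin{prp}\label{prp:realize}
For each subspace arrangement $Z\subset V$ of codimension two, there is a hyperplane arrangement $\A$ with $|\A|\geq2$ and $\Omega^1(\A)\sim_1I_Z$.
\end{prp}

\begin{proof}
Let $\C$ consist of two general hyperplanes through each component of $Z$. Each flat of $\C$ then lies on exactly two of its hyperplanes. Choose a vector $P$ that lies on no hyperplane of $\C$, and on none of the finitely many hyperplanes that contain two flats of $\C$. The hyperplanes $H_L=L+kP$, for $L$ a flat of $\C$, are then pairwise distinct.

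By Lemma~\ref{lem:complete}, applied in $V/kP$, there is a free arrangement $\B$ of hyperplanes through $P$ such that $H_L\in\B$ exactly when $L\not\subseteq Z$. Since $H_L$ is the only hyperplane through $L$ and $P$, Lemma~\ref{lem:contract} applies to $\A=\B\cup\C$ with the given $Z$. Now use Lemma~\ref{lem:cone}.
\end{proof}

By reflexivity, $\Ext^i_S(\Omega^1(\A),S)=0$ for $i\geq n$. Corollary~\ref{cor:EG} with $c=2$ and local duality give the following.

\begin{cor}\label{cor:Ext}
Let $E_2,\dots,E_{n-1}$ be modules of finite length. There are an arrangement $\A$ in $V$ and an integer $t$ such that $\Ext^i_S(\Omega^1(\A),S)\cong E_i(t)$ for $2\leq i\leq n-1$.
\end{cor}

\section{Jacobian schemes}\label{sec:jac}

\subsection{Prescribed classes}

We can now answer the question of \cite[\S7]{MNS}.

\begin{thm}\label{th:main}
Let $n\geq3$. Let $\LL_1$ and $\LL_2$ be even liaison classes of locally Cohen--Macaulay subschemes of pure codimension two in $\PP^n$. There is a hyperplane arrangement $\A$ in $\PP^n$ with
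\[
\Jt(\A)\in\LL_1\qquad\text{and}\qquad\sqrt{J(\A)}\in\LL_2.
\]
\end{thm}

By \cite{Ra79}, every graded module of finite length over $k[x_0,\dots,x_3]$ is, up to shift, the Rao module $H^1_\mm(S/I)$ of the ideals $I$ in some class. So we obtain:

\begin{cor}
Let $M_1$ and $M_2$ be graded modules of finite length over $k[x_0,\dots,x_3]$. There is a plane arrangement in $\PP^3$ for which the curves defined by $\Jt$ and $\sqrt J$ have Rao modules $M_1$ and $M_2$, respectively, up to shifts.
\end{cor}

\subsection{Adding hyperplanes}

The proof depends on one more operation on arrangements. Let $\A$ be nonempty, let $L\subset V$ be a subspace of codimension two, and let $H=\ker\alpha$ be a general hyperplane through $L$. Then $H\notin\A$, and $H$ contains no flat of $\A$ except possibly $L$. The case where $H$ contains no flat at all is treated in \cite[\S2]{MNS}.

If $L$ lies on no hyperplane of $\A$, replace it by $H\cap H'$ for some $H'\in\A$. Let $\alpha_1,\dots,\alpha_m$ define the hyperplanes of $\A$ through $L$, and put
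\begin{equation}\label{eq:G}
G=f_\A/(\alpha_2\cdots\alpha_m).
\end{equation}
The restriction of $G$ to $H$ is a reduced equation for the union of the flats of $\A\cup\{H\}$ that lie in $H$. Moreover, $G$ vanishes on every flat of $\A$, since a flat other than $L$ lies on at most one of the hyperplanes $\ker\alpha_i$.

\begin{lem}\label{lem:add}
In this situation, $\Omega^1(\A\cup\{H\})\sim_1\Omega^1(\A)$.
\end{lem}

\begin{proof}
For $\xi/(\alpha f_\A)\in\Omega^1(\A\cup\{H\})$, write $\xi\equiv b\,d\alpha\bmod\alpha$, with $b\in S/(\alpha)$. The forms with $b=0$ are exactly those in $\Omega^1(\A)$. By (a), $b$ is always a multiple of $G$. By (b), we may take $\xi=(G/\alpha_1)(\alpha_1\,d\alpha-\alpha\,d\alpha_1)$, which gives $b=G$. So $\Omega^1(\A\cup\{H\})/\Omega^1(\A)$ is a shift of $S/(\alpha)$, and Lemma~\ref{lem:cone} applies.
\end{proof}

The effect on the radical is a basic double link, in the sense of Lazarsfeld and Rao~\cite{LR83}, applied to the union of flats with $L$ left out.

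\begin{lem}\label{lem:radical}
Let $Z$ be a nonempty union of flats of $\A$, and let $L_1,\dots,L_r$ be the other flats. Choose general hyperplanes $H_i\supset L_i$ successively, and let $\A'=\A\cup\{H_1,\dots,H_r\}$. Then $\sqrt{J(\A')}\sim_1I_Z$.
\end{lem}

\begin{proof}
Let $\A_i=\A\cup\{H_1,\dots,H_i\}$, and let $Z_i$ be the union of its flats other than $L_{i+1},\dots,L_r$. Then $Z_0=Z$ and $I_{Z_r}=\sqrt{J(\A')}$.

Let $\alpha$ define $H_i$, and let $G$ be the polynomial \eqref{eq:G} for $\A_{i-1}$ and $L_i$. Then $I_{Z_i}=I_{Z_{i-1}}\cap(\alpha,G)$. Here $G\in I_{Z_{i-1}}$, while $\alpha$ vanishes on no component of $Z_{i-1}$. So $I_{Z_i}=\alpha I_{Z_{i-1}}+(G)$, and there is an exact sequence
\[
0\to I_{Z_{i-1}}(-1)\xrightarrow{\ \alpha\ }I_{Z_i}\to(S/(\alpha))(-\deg G)\to0.
\]
By Lemma~\ref{lem:cone}, $I_{Z_i}\sim_1I_{Z_{i-1}}$ for each $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
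By Corollary~\ref{cor:class}, there are subspace arrangements $Z_1$ and $Z_2$ with $I_{Z_1}\in\LL_1^*$ and $I_{Z_2}\in\LL_2$. Proposition~\ref{prp:realize} gives an arrangement $\A_0$ with $\Omega^1(\A_0)\sim_1I_{Z_1}$.

Add to $\A_0$, one at a time, two general hyperplanes through each component of $Z_2$. Now $Z_2$ is a union of flats. Add further hyperplanes as in Lemma~\ref{lem:radical}, and call the result $\A$. Then $\sqrt{J(\A)}\sim_1I_{Z_2}$, so $\sqrt{J(\A)}\in\LL_2$ by Theorem~\ref{th:Rao} and the remark after it.

Lemma~\ref{lem:add} applies to each of the added hyperplanes, so $\Omega^1(\A)\sim_1I_{Z_1}$. By Proposition~\ref{prp:link}, $\Jt(\A)$ is directly linked to an ideal $I'\sim_1I_{Z_1}$. Then $I'\in\LL_1^*$, and therefore $\Jt(\A)\in\LL_1$.
\end{proof}

\begin{exa}\label{ex:lattice}
In $\PP^3$ with coordinates $x,y,z,w$, consider the lines
\[
L_1=V(x,y),\quad L_2=V(x,z),\quad L_3=V(y,z),\quad L_4=V(w,y-x),
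\]
and $L_3'=V(x,y-z)$. Let $Z=L_1\cup L_2\cup L_3\cup L_4$, and let $Z'$ be obtained from $Z$ by replacing $L_3$ with $L_3'$. In both curves, the first three lines are concurrent, and $L_4$ meets only $L_1$. The ideal
\[
I_{Z'}=xI_{L_4}+\big(z(y-x)(y-z)\big)
\]
is Cohen--Macaulay. On the other hand, $Z$ has Hilbert polynomial $4t+1$. So $h^0(\mathcal O_Z(1))\geq5$, and $I_Z$ is not Cohen--Macaulay.

For each of the two curves, take two general planes through each component. Then take a general plane through each of the other $24$ flats of these $8$ planes. This gives two arrangements $\A$ and $\A'$ of $32$ planes.

By Rado's theorem \cite{Rad42}, general vectors $v_i$ of given subspaces $U_i$ are independent if and only if $\dim\sum_{i\in T}U_i\geq|T|$ for every set of indices $T$. So the first $8$ planes have the same intersection lattice in both cases. A general plane through a flat $L$ contains an element of the previous lattice only if $L$ does. Hence $\A$ and $\A'$ also have isomorphic intersection lattices.

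By Lemma~\ref{lem:radical}, $S/\sqrt{J(\A')}$ is Cohen--Macaulay and $S/\sqrt{J(\A)}$ is not. Thus the intersection lattice does not determine whether the reduced singular locus is arithmetically Cohen--Macaulay.
\end{exa}

\begin{thebibliography}{MNP00}

\bibitem[BM89]{BM89}
G.~Bolondi and J.~Migliore, \emph{Configurations of linear projective subvarieties}, Algebraic curves and projective geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem[EG79]{EG79}
E.~G. Evans and P.~Griffith, \emph{Local cohomology modules for normal domains}, J. London Math. Soc. (2) \textbf{19} (1979), 277--284.

\bibitem[GS14]{GS14}
M.~Granger and M.~Schulze, \emph{Normal crossing properties of complex hypersurfaces via logarithmic residues}, Compos. Math. \textbf{150} (2014), 1607--1622.

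\bibitem[LR83]{LR83}
R.~Lazarsfeld and A.~P. Rao, \emph{Linkage of general curves of large degree}, Algebraic geometry---open problems (Ravello, 1982), Lecture Notes in Math. 997, Springer, 1983.

\bibitem[Lo49]{Lo49}
G.~G. Lorentz, \emph{A problem of plane measure}, Amer. J. Math. \textbf{71} (1949), 417--426.

\bibitem[Mi98]{Mi98}
J.~Migliore, \emph{Introduction to liaison theory and deficiency modules}, Progr. Math. 165, Birkh\"auser, 1998.

\bibitem[MN21]{MN21}
J.~Migliore and U.~Nagel, \emph{Applications of liaison}, Commutative algebra (I.~Peeva, ed.), Springer, 2021.

\bibitem[MN23]{MN23}
J.~Migliore and U.~Nagel, \emph{Jacobian schemes arising from hypersurface arrangements in $\PP^n$}, arXiv:2312.01192.

\bibitem[MNP00]{MNP00}
J.~Migliore, U.~Nagel and C.~Peterson, \emph{Constructing schemes with prescribed cohomology in arbitrary codimension}, J. Pure Appl. Algebra \textbf{152} (2000), 245--251.

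\bibitem[MNS22]{MNS}
J.~Migliore, U.~Nagel and H.~Schenck, \emph{Schemes supported on the singular locus of a hyperplane arrangement in $\PP^n$}, Int. Math. Res. Not. (2022); arXiv:1908.03939.

\bibitem[MP89]{MP89}
D.~Mond and R.~Pellikaan, \emph{Fitting ideals and multiple points of analytic mappings}, Algebraic geometry and complex analysis (P\'atzcuaro, 1987), Lecture Notes in Math. 1414, Springer, 1989.

\bibitem[MS01]{MS01}
M.~Musta\c{t}\u{a} and H.~Schenck, \emph{The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719.

\bibitem[OT92]{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Rad42]{Rad42}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem[Rao79]{Ra79}
A.~P. Rao, \emph{Liaison among curves in $\PP^3$}, Invent. Math. \textbf{50} (1979), 205--217.

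\bibitem[Rao81]{Ra81}
A.~P. Rao, \emph{Liaison equivalence classes}, Math. Ann. \textbf{258} (1981), 169--173.

\bibitem[Sa80]{Sa80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\end{thebibliography}

\end{document}
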